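\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of the Hamidoune--L\'opez--Plagne theorem on large restricted sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For non-empty subsets $A$, $B$, $S$ of a finite Abelian group $G$, write
$A\wedge^S B$ for the set of sums $a+b$ with $a\in A$, $b\in B$ and
$a-b\notin S$. Let $L_S$ be the largest number of pairs in $G\times G$ that
have a common sum and have their differences in $S$. Hamidoune, L\'opez and
Plagne showed that $A\wedge^S B$ misses at most $2|S|$ elements of $G$ when
$|A|+|B|=|G|+L_S$. We give a short counting proof, without induction, of a
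stronger statement: if more than $|S|$ elements are missed, then two
translates of $S$ cover them all. The same argument leads to a description of
all the cases of equality, without Kneser's theorem and without the additional
hypothesis that was previously needed in groups of even order.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A$, $B$ and $S$ are non-empty subsets of a finite Abelian group
$G$. We are concerned with the \emph{restricted sumset}
$$
A\wedge^S B=\{a+b:\ a\in A,\ b\in B,\ a-b\notin S\},
$$
which is written $A\wedge B$ when $S=\{0\}$.

The study of such sets goes back to the Erd\H{o}s--Heilbronn problem in groups
of prime order, solved by Dias da Silva and Hamidoune \cite{DH} and again by
Alon, Nathanson and Ruzsa \cite{ANR}. Lower bounds for arbitrary $S$ in more
general groups were found by Pan and Sun \cite{PS} and by Du and Pan
\cite{DP}.

For large sets, the elements of order two play a role. Put
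$$
K=\{x\in G:\ 2x=0\},\qquad L(G)=|K|,
$$
so that $L(G)$ is Lev's doubling constant \cite{Lev}. The pigeonhole principle
gives $A\wedge B=G$ as soon as $|A|+|B|>|G|+L(G)$. Guo \cite{Guo} settled the
borderline case, and also found the pairs attaining the bound.

\begin{theirtheorem}[Guo]\label{thmGuo}
If $|A|+|B|=|G|+L(G)$, then $|A\wedge B|\ge |G|-2$.
\end{theirtheorem}

This is now also a consequence of Wang's proof \cite{Wang} of a conjecture of
Lev on $A\wedge B$. For general $S$, the part of $L(G)$ is taken by
$$
L_S=\max_{z\in G}L_S(z),\quad\text{where}\quad
L_S(z)=|\{(x,y)\in G\times G:\ x+y=z,\ x-y\in S\}|,
$$
and the borderline case is
\begin{equation}\label{size}
|A|+|B|=|G|+L_S.
\end{equation}
The main theorem of \cite{HLP} (Theorem 12 there) reads as follows.

\begin{theirtheorem}[Hamidoune, L\'opez and Plagne]\label{thmHLP}
If \eqref{size} holds, then $|A\wedge^S B|\ge |G|-2|S|$.
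\end{theirtheorem}

The only earlier proof we know is the original one. It first treats the case
$L_S=|S|\,L(G)$, in which, after a translation, every missing sum is of the
form $2b$ with $b\in A\cap B$. The missing sums are then compared with
$S\cup -S$ and $S\cap -S$ by means of a counting lemma with four cases. The
general statement is reached by splitting $S$ and the set of missing sums
along cosets and inducting on $|S|$, starting from Theorem \ref{thmGuo}.

Here we prove Theorem \ref{thmHLP} for all $G$ and $S$ at once, by covering
the missing sums with two translates of $S$ (Theorem \ref{main}). There are
two points. First, a cancellation among six pairs gives the covering as soon
as \emph{one} missing sum outside $S$ is of the form $2c$; the other missing
sums need not be halved. Second, the pigeonhole principle provides a choice of
origin for which there is such a missing sum.

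Several ingredients come from \cite{HLP}, whose technique in turn builds on
\cite{Guo} and earlier work. Our Lemma \ref{count} is a one-sided form of
\cite[Lemma 6]{HLP}, obtained by the same kind of summation but without the
assumption $L_S=|S|\,L(G)$. The translation in Lemma \ref{shift} is that of
\cite[Lemma 4]{HLP}. The idea of showing that an element is in $S$ by first
showing that its double is in $S$ occurs in the proof of
\cite[Lemma 8]{HLP}. All that we use is proved below.

Section 2 contains two preliminary lemmas, and Section 3 completes the proof
of Theorem \ref{thmHLP}. Section 4, which is not needed for the bound, shows
that the new argument also yields the description of the cases of equality
given in \cite{Guo} and \cite{HLP}, and removes a restriction from the latter.

\section{Terminology and preliminaries}

For $X\subset G$, let $\one_X$ be the indicator function of $X$ and let
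$2\cdot X=\{2x:\ x\in X\}$. We put
$$
E=G\setminus (A\wedge^S B)
$$
and call the elements of $E$ the \emph{exceptions}. The triple $(A,B,S)$ is
\emph{normalized} if $0\in A\cap B\cap S\cap E$.

\begin{lemma}\label{count}
Assume \eqref{size}. Whenever $x+y\in E$, we have
\begin{equation}\label{id}
\one_A(x)+\one_B(y)=1+\one_S(x-y).
\end{equation}
Moreover, $L_S(z)=L_S$ for every $z\in E$.
\end{lemma}

\begin{proof}
Fix $z\in E$ and consider the $|G|$ pairs $(x,y)$ with sum $z$. For each of
them, the left side of \eqref{id} is at most the right side, because $x\in A$
and $y\in B$ together force $x-y\in S$. The left sides add up to
$|A|+|B|=|G|+L_S$, and the right sides add up to $|G|+L_S(z)\le |G|+L_S$. So
all these inequalities are equalities.
\end{proof}

Any exception can be moved to the origin.

\begin{lemma}\label{shift}
Assume \eqref{size} and let $z\in E$. Then $z=a+b$ for some $a\in A$ and
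$b\in B$. The triple $(A-a,\,B-b,\,S-(a-b))$ satisfies \eqref{size}, has
$E-z$ as its set of exceptions, and is normalized.
\end{lemma}

\begin{proof}
As $L_S\ge1$, we have $|A|+|B|>|G|$, so $A$ meets $z-B$. This gives $a$ and
$b$, and $a-b\in S$ because $z\in E$. The rest follows since the bijection
$(x,y)\mapsto(x-a,y-b)$ of $G\times G$ subtracts $z$ from every sum and $a-b$
from every difference.
\end{proof}

\section{The lower bound}

The following lemma is the heart of the proof.

\begin{lemma}\label{cover}
Let $(A,B,S)$ be a normalized triple satisfying \eqref{size}, and let $c\in G$
be such that $2c\in E\setminus S$. If $z\in E$ and $z\notin 2c+S$, then both
$2z$ and $z$ belong to $S$. In particular,
$$
E\subset S\cup(2c+S).
$$
\end{lemma}

\begin{proof}
Each of the six pairs
$$
\begin{array}{lll}
(c,\ c), & (z+c,\ -c), & (z-c,\ c-z),\\[2pt]
(c,\ -c), & (z+c,\ c-z), & (z-c,\ c)
\end{array}
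$$
has sum $0$, $2c$ or $z$, and so satisfies \eqref{id}. The two rows have the
same first coordinates and, up to order, the same second coordinates. Summing
\eqref{id} along either row therefore gives the same total, that is,
$$
\one_S(0)+\one_S(z+2c)+\one_S(2z-2c)=\one_S(2c)+\one_S(2z)+\one_S(z-2c).
$$
Since $0\in S$, $2c\notin S$ and $z-2c\notin S$, we get $2z\in S$. Now
\eqref{id} for the pair $(z,-z)$ shows that $z\in A$. As $0\in B$ and $z+0$ is
an exception, $z=z-0\in S$.
\end{proof}

It remains to choose the origin so that an element $c$ as in the lemma exists.

\begin{theorem}\label{main}
Let $A$, $B$, $S$ be non-empty subsets of a finite Abelian group $G$ such that
$|A|+|B|=|G|+L_S$. Then either $|E|\le|S|$, or
$$
E\subset(2b+S)\cup(2b'+S)\quad\text{for some } b,b'\in G.
$$
In both cases, $|A\wedge^S B|\ge|G|-2|S|$.
\end{theorem}

\begin{proof}
Suppose that $|E|>|S|$. Then some coset $C$ of the subgroup $2\cdot G$
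contains more elements of $E$ than of $S$. Apply Lemma \ref{shift} to an
element $a+b$ of $E\cap C$, and put $E'=E-(a+b)$ and $S'=S-(a-b)$. Both $a+b$
and $a-b=(a+b)-2b$ lie in $C$, so both translations carry $C$ onto $2\cdot G$.
Hence $2\cdot G$ contains more elements of $E'$ than of $S'$, and there is
$c\in G$ with $2c\in E'\setminus S'$. Lemma \ref{cover} gives
$E'\subset S'\cup(2c+S')$. Adding $a+b$, we obtain
$E\subset(2b+S)\cup(2(b+c)+S)$.
\end{proof}

This completes the proof of Theorem \ref{thmHLP}.

\medskip
\noindent{\bf Example.} {\it In $G=\Z/6\Z$, take $S=\{0,3\}$ and
$A=B=\{0,1,3,4\}$. Then $L_S=2$, so \eqref{size} holds, and
$A\wedge^S B=\{1,4\}$. Thus $E=S\cup(2+S)$ and the bound is attained.}

\section{The critical sets}

Call $(A,B,S)$ \emph{critical} if it satisfies \eqref{size} and $|E|=2|S|$. By
Lemma \ref{shift}, it is enough to describe the normalized critical triples.
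The structure of $S$ and $E$ comes from the freedom in the choice of $c$ in
Lemma \ref{cover}.

\begin{theorem}\label{structure}
Let $(A,B,S)$ be normalized and critical, and put $\Sigma=S\cap 2\cdot G$.
\begin{itemize}
\item[(i)] For some $c\in G$, the set $E$ is the disjoint union of $S$ and
$2c+S$.
\item[(ii)] The set $\Sigma$ is a subgroup. For every $s\in S$, we have
$2s\in\Sigma$ and $S\cap(s+2\cdot G)=s+\Sigma$.
\item[(iii)] We have $A+S=A$ and $B+S=B$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $|E|=2|S|$, the two translates in Theorem \ref{main} partition $E$.
Hence $|E\cap2\cdot G|=2|\Sigma|>|\Sigma|$, and there is $c\in G$ with
$2c\in E\setminus S$. For \emph{every} such $c$, Lemma \ref{cover} and the
equality $|E|=2|S|$ show that $S$ and $2c+S$ partition $E$. This proves (i).

If $\sigma\in\Sigma$, then $2c+\sigma$ lies in $2\cdot G$ and in
$2c+S=E\setminus S$, so it can take the place of $2c$. Thus
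$2c+\sigma+S=E\setminus S=2c+S$. It follows that $S+\Sigma=S$. In particular
$\Sigma+\Sigma\subset\Sigma$, and $\Sigma$ is a subgroup. Let $s\in S$. It is
an exception outside $2c+S$, so $2s\in\Sigma$ by Lemma \ref{cover}. For any
$z\in G$, the map $x\mapsto 2x-z$ takes each value in $z+2\cdot G$ exactly
$L(G)$ times, whence
\begin{equation}\label{LS}
L_S(z)=|\{x\in G:\ 2x-z\in S\}|=L(G)\,|S\cap(z+2\cdot G)|.
\end{equation}
By Lemma \ref{count}, $L_S(s)=L_S(0)$. So $S\cap(s+2\cdot G)$ has $|\Sigma|$
elements, and it contains $s+\Sigma$. This proves (ii).

By (ii), for $s\in S$ the conditions $2x+s\in S$, $2x-s\in S$ and $2x\in S$
are all equivalent to $2x\in\Sigma$. So the right side of \eqref{id} is the
same for the pairs $(x+s,-x)$, $(x,s-x)$ and $(x,-x)$, whose sums are
exceptions. Comparing the left sides gives $\one_A(x+s)=\one_A(x)$ and
$\one_B(s-x)=\one_B(-x)$ for all $x$, which is (iii).
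\end{proof}

In particular, $A$, $B$ and $S$ are unions of cosets of $\Sigma$. Whenever
three sets $A$, $B$, $S$ are unions of cosets of a subgroup, passing to the
quotient divides each of $|G|$, $|A|$, $|B|$, $|S|$, $L_S$ and $|E|$ by the
order of that subgroup, and the triple is normalized and critical if and only
if its image is. The image of $S$ in $G/\Sigma$ meets $2\cdot(G/\Sigma)$ only
in $0$. Therefore the normalized critical triples are exactly the inverse
images, under quotient maps, of those in the next theorem.

\begin{theorem}\label{classification}
Suppose that $S\cap2\cdot G=\{0\}$. The triple $(A,B,S)$ is normalized and
critical if and only if the following two conditions hold.
\begin{itemize}
\item[(i)] $S\subset K$, and the elements of $S$ are pairwise incongruent
modulo $2\cdot G$.
\item[(ii)] There are $c\in G$, with $H=\langle 2c\rangle$ of odd order $d>1$,
and a possibly empty set $Q\subset G\setminus(K+H)$, with $Q+H=Q+S=Q$, such
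that $A=P\cup Q$ and $B=P\cup R$, where
$$
P=\{0,c,3c,\dots,(d-2)c\}+K,\qquad R=G\setminus\big((K+H)\cup(-Q)\big).
$$
\end{itemize}
In this case, $E=\{0,2c\}+S$.
\end{theorem}

\begin{proof}
Condition (i) is necessary by Theorem \ref{structure}, so we assume it. Then
$L_S=|K|$ by \eqref{LS}. We claim that the triple is normalized and critical
if and only if $B+S=B$ and, for some $c$ with $2c\ne0$ and all $x\in G$,
\begin{align}
\one_A(x)+\one_B(-x)&=1+\one_K(x),\label{first}\\
\one_A(x+2c)+\one_B(-x)&=1+\one_K(x+c).\label{second}
\end{align}
Necessity follows from Theorem \ref{structure} and Lemma \ref{count}.
Conversely, \eqref{first} gives $0\in A\cap B$ and, on summing over $x$, it
gives \eqref{size}. Let $a\in A$, $b\in B$ and $s\in S$ satisfy
$a+b\in\{s,2c+s\}$. As $s=-s$, the pair $(a,b+s)\in A\times B$ has sum $0$ or
$2c$. Then \eqref{first} or \eqref{second} forces $a=b+s$, so $a-b\in S$. Thus
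$E$ contains $\{0,2c\}+S$, which has $2|S|$ elements by (i). By Theorem
\ref{main} it contains nothing else, and the claim follows.

It remains to solve \eqref{first} and \eqref{second}. Given \eqref{first},
equation \eqref{second} is equivalent to
\begin{equation}\label{jump}
\one_A(x+2c)-\one_A(x)=\one_K(x+c)-\one_K(x).
\end{equation}
Let $H=\langle2c\rangle$ and $d=|H|>1$. Summing \eqref{jump} over $x\in H$
gives $|K\cap(c+H)|=|K\cap H|\ge1$. So some odd multiple of $c$ lies in $K$,
and $d$ must be odd.

Suppose then that $d$ is odd, so that $dc\in K$ and $c\in K+H$. For
$x\notin K+H$ the right side of \eqref{jump} vanishes, and there \eqref{jump}
says exactly that $Q=A\setminus(K+H)$ satisfies $Q+H=Q$. For $x=k+2jc$, with
$k\in K$ and $0\le j<d$, the right side is $-1$ if $j=0$, is $1$ if
$j=(d-1)/2$, and is $0$ otherwise. So on $K+H$, equation \eqref{jump} says
exactly that
$$
k+2jc\in A\iff j=0\ \text{ or }\ j\ge(d+1)/2.
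$$
Since $2jc\equiv(2j-d)c$ modulo $K$, this means $A\cap(K+H)=P$. The same
description of $P$ shows that $P\cup-P=K+H$ and $P\cap-P=K$. Hence
\eqref{first} amounts to $B=P\cup R$. Finally, $P$ and $K+H$ are invariant
under translation by elements of $S\subset K$, so $B+S=B$ is equivalent to
$Q+S=Q$.
\end{proof}

For $S=\{0\}$, Theorem \ref{classification} is Guo's description of the
critical pairs \cite{Guo}. Its inverse images, that is, the triples with
$S=\Sigma$, give the case $L_S=|S|\,L(G)$ treated in
\cite[Theorems 16 and 18]{HLP}, where Kneser's theorem is used. In the
remaining case, \cite[Theorem 23]{HLP} gives necessary conditions, and obtains
the form of $S$ and $E$ stated in Theorem \ref{structure} under the hypothesis
$(d+1)/2>L(G/\Sigma)$. That hypothesis fails, for instance, in the example of
Section 3. Theorems \ref{structure} and \ref{classification} show that it can
be dropped.

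\end{document}
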